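\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Vl}{V_{\mathrm{lin}}}

\title[Metastability in the whole supercritical regime]{Metastability of interacting neurons in the whole supercritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $N$ neurons which fire at a rate $\lambda$ depending on their potential. A neuron that fires returns to $0$ and raises the other potentials by $h/N$, and all potentials leak at rate $\alpha$. L\"ocherbach and Monmarch\'e proved that certain exit times of this system are asymptotically exponential, for a piecewise linear rate and a small set of parameters. We treat every concave non-decreasing rate with $\lambda(0)=0$ and $\lambda'(0)<\infty$, in the whole supercritical regime $h\lambda'(0)>\alpha$. We show that 1) the mean-field limit has a unique active equilibrium, which attracts every non-zero solution exponentially fast; 2) the last spiking time, divided by its mean, has an exponential law up to an error $e^{-cN}$, and so do the exit times from neighbourhoods of the equilibrium; 3) the mean of the last spiking time is $e^{VN+o(N)}$, where $V>0$ is given by a variational formula, and in closed form for linear rates. The threshold is sharp, and an example shows that concavity cannot be dropped.
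\end{abstract}
\maketitle

{\it MSC 2020}: 60K35, 60G55, 60J25, 60F10.

\section{Introduction}
This paper is about the time at which a large network of spiking neurons falls silent. In the model, a neuron with potential $x$ fires at rate $\lambda(x)$. Firing sends its potential to $0$ and adds $h/N$ to each of the $N-1$ others, and potentials decay at rate $\alpha$. Models of this kind go back to Galves and L\"ocherbach \cite{GL}, and their mean-field limits are studied in \cite{DGLP,FL,RT,CTV}. When $\lambda(0)=0$ and $\lambda'(0)<\infty$, a finite network has a last spike \cite{DO}, even if its limit has an active equilibrium. The natural parameter is
\[R=h\lambda'(0)/\alpha,\]
the mean number of spikes directly triggered by one spike in a large network at rest.

The closest earlier work is that of L\"ocherbach and Monmarch\'e \cite{LM}. Take $\lambda(x)=kx\wedge\lambda_*$, and put $a=1/R$ and $b=\lambda_*/(kh)$. Their Theorem 2.5 bounds the last spiking time from below by an exponential in $N$ when $a+b<1$. Their Theorem 2.12 gives a globally attracting equilibrium in a smaller region. Their main result, Theorem 2.14, gives asymptotically exponential exit times in a still smaller region, contained in $\{a<1/2,\ b<0.02\}$. For neighbourhoods of the equilibrium its error term is $N^{-1/4}\ln N$. The law of the last spiking time is not obtained there. To our knowledge these ranges have not been enlarged since. Metastability for other neuronal models is proven in \cite{An,La}.

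The main obstacle is the longtime behavior of the limit equation. Convergence to equilibrium is known without leak \cite{FL,DV} and for weak interaction \cite{CTV}, while related models oscillate \cite{CTV2}. Cormier \cite{Co} gives a spectral criterion for local stability (see also \cite{CLS}). His structural sufficient condition reads $\lambda\ge\alpha$ in our setting, so it excludes $\lambda(0)=0$.

We prove global stability and metastability for all $R>1$ and all concave rates. For the saturating rate this is the full strip $a<1$, $b>0$. We also identify the exponential order of the last spiking time. There are two main ideas. First, we measure time by the cumulated number of spikes. Such a clock has been used to continue integrate-and-fire equations past blow-up \cite{DoZ,ST}. Here it turns conservation of mass into a Volterra equation, whose kernel is positive and decreasing when $\lambda$ is concave. This gives an $L^1$ contraction, in the spirit of \cite{CT}. Second, two networks whose potentials are close on average produce exactly the same spikes with probability $e^{-o(N)}$. Repeated attempts then couple them long before they die, and no contraction of the particle system is needed.

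The results are stated in Section~\ref{sec:res}. Section~\ref{sec:first} gives basic estimates and locates the threshold. Section~\ref{sec:limit} treats the limit process. Section~\ref{sec:gen} gives a criterion for exponentiality, following the scheme of \cite{BOV} and \cite[Section 5]{LM}, and Section~\ref{sec:meta} verifies it. Section~\ref{sec:V} identifies the exponent, and Section~\ref{sec:cex} contains the non-concave example.

\subsection*{General notation}
\begin{itemize}
\item $W_1$ is the Wasserstein distance of order one, and $\mu(f)=\int f\,d\mu$.
\item For $u\in\R^N$, $\|u\|=\frac1N\sum_i|u_i|$ and $\mu[u]=\frac1N\sum_i\delta_{u_i}$.
\item $\tau_A$ is the hitting time of a set $A$.
\item $c$ and $C$ are positive constants which may change from line to line and never depend on $N$. Estimates on the finite system are meant for $N$ large enough, uniformly over the stated initial conditions.
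\end{itemize}

\section{The model and main results}\label{sec:res}
Let $\pi,\pi^1,\pi^2,\dots$ be independent Poisson measures on $\R_+^2$ with intensity $dt\,dz$. The potentials $U=(U_1,\dots,U_N)$ and the spike counts $n_i$ solve
\[dU_i=-\alpha U_i\,dt+\frac hN\sum_{j\ne i}dn_j-U_i(t-)\,dn_i,\qquad
dn_i(t)=\int_{\R_+}\one_{\{z\le\lambda(U_i(t-))\}}\pi^i(dt,dz),\]
with $\alpha,h>0$. We write $\P_u$ for the law started from $u\in\R_+^N$, $\mathcal L$ for the generator, and $n=\sum_in_i$. The last spiking time is denoted by $L$, with $L=0$ if there is no spike. Two processes driven by the same Poisson measures are \emph{synchronously coupled}, and a spike of only one of them is \emph{asynchronous}.

\begin{ass}\label{ass}
The function $\lambda:\R_+\to\R_+$ is concave and non-decreasing, with $\lambda(0)=0$ and $k:=\lambda'(0+)\in(0,\infty)$.
\end{ass}
This is in force everywhere except in Section~\ref{sec:cex}. The rate may be unbounded. It is $k$-Lipschitz, and $\lambda(\beta x)\ge\beta\lambda(x)$ for $\beta\in[0,1]$. Put
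\[\varphi(x)=\int_0^\infty\lambda(xe^{-\alpha t})dt=\int_0^x\frac{\lambda(y)}{\alpha y}dy,\qquad \psi=1-e^{-\varphi}.\]
Thus $\psi(x)$ is the probability that an isolated neuron started from $x$ ever fires. The function $\psi$ is $C^1$, increasing and concave, with $h\psi'(0)=R$. We measure activity by $\Psi(u)=\mu[u](\psi)$, and set
\[\cA_\gamma=\{u:\Psi(u)\ge\gamma\},\qquad\cC_K=[0,K]^N.\]
Since $\psi(x)$ is comparable to $x\wedge1$, we have $\psi\le C\lambda$. If $\lambda$ is bounded, $\Psi$ is comparable to the mean rate $\bar\lambda(u)=\mu[u](\lambda)$ used in \cite{LM}.

The limit equation is
\begin{equation}\label{eq:lim}
d\bar U=(hz_t-\alpha\bar U)dt-\bar U(t-)\int_{\R_+}\one_{\{z\le\lambda(\bar U(t-))\}}\pi(dt,dz),\qquad z_t=\E\lambda(\bar U(t)).
\end{equation}
We write $\mu_t$ for the law of $\bar U(t)$. By a solution we mean one for which $\mu_0$ has a finite mean and $z$ is locally bounded. The equation is well posed for bounded Lipschitz $\lambda$, see \cite[Section 2]{LM}. We need existence only for compactly supported $\mu_0$. In that case the upper bounds in \eqref{eq:z} below confine $\bar U$ to a compact interval, uniformly over truncations of $\lambda$, so the bounded case suffices.

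\begin{theo}\label{th:lim}
Let $R>1$. Then \eqref{eq:lim} has exactly one invariant law $g\neq\delta_0$. For all $\gamma,K>0$ there are $C,c>0$ such that every solution with $\mu_0(\psi)\ge\gamma$ and $\int x\,d\mu_0\le K$ satisfies
\[W_1(\mu_t,g)\le Ce^{-ct},\qquad t\ge0.\]
In particular, every solution with $\mu_0\ne\delta_0$ converges to $g$.
\end{theo}
This is proven in Section~\ref{sec:conv}. We write $p_*=g(\lambda)$ and $\cB_\delta=\{u:W_1(\mu[u],g)\le\delta\}$.

We say that a random time $\zeta$ is \emph{metastable from} $\cK=\cK_N\subset\R_+^N$ if there is $c>0$ such that, for large $N$ and all $u,v\in\cK$,
\[e^{cN}\le\E_u\zeta<\infty,\qquad
\sup_{t\ge0}\big|\P_u(\zeta>t\,\E_u\zeta)-e^{-t}\big|\le e^{-cN},\qquad
\Big|\frac{\E_u\zeta}{\E_v\zeta}-1\Big|\le e^{-cN}.\]

\begin{theo}\label{th:L}
Let $R>1$. For every $\gamma\in(0,1)$, the last spiking time $L$ is metastable from $\cA_\gamma$.
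\end{theo}

\begin{theo}\label{th:exit}
Let $R>1$. Let $\cD=\cD_N$ be measurable, with $\cB_\delta\subset\cD\subset\cA_\delta$ for some fixed $\delta>0$, and let $\tau=\tau_{\cD^c}$. Then $\tau$ is metastable from $\cK$ if and only if, for some $c_0>0$ and all large $N$,
\begin{equation}\label{eq:safe}
\sup_{u\in\cK}\P_u(\tau\le e^{c_0N})\le e^{-c_0N}.
\end{equation}
This condition holds in the following cases.
\begin{enumerate}
\item $\cK=\cB_{\delta_0}\cap\cC_K$, where $K$ is arbitrary and $\delta_0=\delta_0(\delta,K)>0$ is small enough.
\item $\cK=\cA_{\gamma'}$ and $\cD\supset\cA_\gamma$ with $\gamma<\gamma'\wedge\gamma_0$, where $\gamma_0>0$ depends only on $\alpha,h,\lambda$.
\end{enumerate}
\end{theo}
Both theorems are proven in Section~\ref{sec:concl}.

\begin{rem}
The domains of \cite[Theorem 2.14]{LM} are all of this form. Closeness of $\bar\lambda(u)$ to $p_*$ does not imply \eqref{eq:safe}. Indeed, for the saturating rate with $a+b<1$, the solution started from $\delta_{p_*/k}$ has $z_0=p_*$ and $z_0'=p_*(kh-\alpha-p_*)>0$. The system therefore leaves a thin window around $p_*$ in bounded time. This is why the initial set in (1) differs from the one in \cite{LM}.
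\end{rem}

Next we give the exponential order of $L$. For $R>1$, let $\beta_R$ be the positive root of $\beta=R(1-e^{-\beta})$, and put
\[\Vl(R)=\beta_R-\frac1R\int_0^{\beta_R}\frac{y}{1-e^{-y}}\,dy.\]

\begin{theo}\label{th:V}
Let $R>1$, and let $V$ be the minimal entropy cost of extinction defined in \eqref{eq:V}. For every $\gamma\in(0,1)$,
\[\frac1N\ln\E_uL\longrightarrow V\qquad\text{uniformly in }u\in\cA_\gamma.\]
Moreover $0<V\le\Vl(R)$, and $V=\Vl(R)$ if $\lambda(x)=kx$.
\end{theo}
This is proven in Section~\ref{sec:V}. We do not determine the subexponential prefactor. Finally, neither $R>1$ nor concavity can be removed from Theorem~\ref{th:L}.

\begin{prop}\label{pr:sub}
If $R\le1$, then $\sup_u\E_uL\le CN^3$.
\end{prop}

\begin{prop}\label{pr:cex}
Let $\alpha=h=1$ and $u=(\frac1{16},\dots,\frac1{16})$. There is a bounded, non-decreasing, Lipschitz rate, equal to $2x$ near $0$, for which $L/\E_uL\to0$ in $\P_u$-probability.
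\end{prop}
These are proven in Sections~\ref{sec:thr} and~\ref{sec:cex}.

\section{First bounds on the last spiking time}\label{sec:first}
We will often use that
\begin{equation}\label{eq:nospike}
\P_u(L=0)=e^{-N\mu[u](\varphi)},\qquad \psi\le\varphi,\qquad\varphi\le C_K\psi\ \text{ on }[0,K].
\end{equation}

\subsection{A priori bounds}
The first lemma adapts an argument of \cite{DGLP,FL}, and makes it uniform in the initial condition. It also rules out explosion. Let $\Pi(t)=\sum_{i\le N}\pi^i([0,t]\times[0,\lambda(2h)])$.

\begin{lem}\label{le:apriori}
For every initial condition, $n(t)\le2N+2\Pi(t)$. For every $A>0$ there is $K_A$ such that, for $K\ge K_A$ and $t\ge1$,
\[\sup_{u\in\cC_K}\P_u(U(t)\notin\cC_K)\le e^{-AN},\qquad
\sup_{u\in\R_+^N}\P_u(U(t)\notin\cC_K)\le e^{-AN}+Ne^{-\lambda(1)t}.\]
\end{lem}
\begin{proof}
Write $U_i(t)=u_ie^{-\alpha t}\one_{\{n_i(t)=0\}}+X_i(t)$. Between spikes, $\sum_jX_j$ decays at rate $\alpha$. At a spike of $i$ it changes by at most $h-X_i(t-)\le-h+2h\one_{\{X_i(t-)\le2h\}}$. A spike with $X_i(t-)\le2h$ is either the first spike of $i$ or a point of $\Pi$. Since $\sum_jX_j\ge0$, we get for $\beta\in\{0,\alpha\}$
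\[\int_0^te^{-\beta(t-r)}dn(r)\le2N+2\int_0^te^{-\beta(t-r)}d\Pi(r).\]
The case $\beta=0$ is the first claim. The case $\beta=\alpha$ gives $X_i(t)\le2h+2hY/N$, where $Y=\int_0^te^{-\alpha(t-r)}d\Pi$ satisfies $\E e^Y\le e^{2N\lambda(2h)/\alpha}$. So $\max_iX_i(t)$ is bounded by a constant depending on $A$, outside an event of probability $e^{-AN}$. The term $u_ie^{-\alpha t}\one_{\{n_i(t)=0\}}$ is at most $Ke^{-\alpha}$ if $u\in\cC_K$. For general $u$, it exceeds $1$ only if $\pi^i$ has no point in $[0,t]\times[0,\lambda(1)]$.
\end{proof}

\begin{lem}\label{le:mean}
There is $C_0$ such that $\E_uL\le C_0N(1+\E_un(\infty))$. Let $\zeta$ be $L$ or an exit time, and let $M=\sup_u\E_u\zeta$. Then for all $t$ and $u$,
\[\E_u(\zeta-t)_+\le C_0N+\P_u(\zeta>t)M,\qquad M\le\frac{t+C_0N}{1-\sup_v\P_v(\zeta>t)}.\]
\end{lem}
\begin{proof}
Let $\sigma$ be the first spiking time of an isolated neuron started from $x$. According to whether $xe^{-\alpha t/2}\ge1$ or not, $\P(t<\sigma<\infty)$ is at most $e^{-\lambda(1)t/2}$ or $\frac k\alpha e^{-\alpha t/2}$. The first spiking time $T_1$ of the system is a minimum of $N$ such times, so $\E_u[T_1;T_1<\infty]\le C_0N$. Summing over the intervals between spikes gives the first claim. The second follows from the Markov property, used at the first spike after $t$ if $\zeta=L$ and at $t$ otherwise. Applied to $\zeta\wedge\ell$, the same argument gives $M_\ell\le t+C_0N+\sup_v\P_v(\zeta>t)M_\ell$ for $M_\ell=\sup_u\E_u(\zeta\wedge\ell)$. Now let $\ell\to\infty$.
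\end{proof}

\subsection{Changing the initial condition}
\begin{lem}\label{le:harnack}
Let $x,y\in\R_+^N$.
\begin{enumerate}
\item The synchronously coupled systems started from $x$ and $y$ never have an asynchronous spike, with probability at least $e^{-kN\|x-y\|/\alpha}$.
\item If all $x_i>0$, then $\P_x(L\le T)\ge e^{-kN\|x-y\|/\alpha}\prod_i\frac{x_i}{x_i\vee y_i}\;\P_y(L\le T)$ for all $T$.
\end{enumerate}
\end{lem}
\begin{proof}
Along a common sequence of spikes, the $i$-th potentials differ by $(x_i-y_i)e^{-\alpha t}$ until $i$ first fires, and agree afterwards. So the first asynchronous spike has intensity at most $kN\|x-y\|e^{-\alpha t}$, which proves (1).

The likelihood of a finite sequence of spikes is the product of the rates at the spikes, times $\exp(-\sum_i\int_0^\infty\lambda(U_i)dt)$. The exponents for $x$ and $y$ differ by at most $kN\|x-y\|/\alpha$. In the product, only the first spike of each neuron matters. There we use that, for $v\ge0$ and $\beta=x_i/(x_i\vee y_i)$,
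\[\lambda(x_ie^{-\alpha t}+v)\ge\lambda\big(\beta(y_ie^{-\alpha t}+v)\big)\ge\beta\lambda(y_ie^{-\alpha t}+v).\qedhere\]
\end{proof}

\subsection{The threshold}\label{sec:thr}
Put $\Delta_i(u)=\sum_{j\ne i}\big(\psi(u_j+h/N)-\psi(u_j)\big)$. We will use the identity
\begin{equation}\label{eq:psi}
\alpha x\psi'(x)=\lambda(x)(1-\psi(x)).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:sub}]
By \eqref{eq:psi}, $\mathcal L(N\Psi)=\sum_i\lambda(u_i)(\Delta_i-1)$. Concavity of $\psi$ gives $\Delta_i\le R(N-1)/N\le1-1/N$. Since $0\le N\Psi\le N$, Dynkin's formula gives $\E_un(\infty)\le N^2$. Apply Lemma~\ref{le:mean}.
\end{proof}

From now on $R>1$. Choose $x_0>0$ with $h\psi'(2x_0)>1$. Then choose $\gamma_0>0$ such that $\rho:=h\psi'(2x_0)(1-2\gamma_0/\psi(x_0))>1$. By Markov's inequality, for any probability measure $\mu$ and for large $N$,
\begin{equation}\label{eq:rho}
\mu(\psi)\le\gamma_0\ \Rightarrow\ h\mu(\psi')\ge\rho,\qquad\qquad\Psi(u)\le\gamma_0\ \Rightarrow\ \min_i\Delta_i(u)\ge\rho.
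\end{equation}

\begin{lem}\label{le:surv}
Let $0<\gamma<\gamma'\le\gamma_0$. There is $c>0$ such that, for $u\in\cA_{\gamma'}$,
\[\P_u(\tau_{\cA_\gamma^c}\le e^{cN})\le e^{-cN},\qquad\P_u(L\le e^{cN})\le e^{-cN}.\]
\end{lem}
\begin{proof}
Let $f=e^{-\beta N\Psi}$ with $\beta=2(\rho-1)/\rho^2$. On $\{\Psi\le\gamma_0\}$, \eqref{eq:psi} and \eqref{eq:rho} give
\[\frac{\mathcal Lf}f\le\sum_i\lambda(u_i)\big[\beta(1-\psi(u_i))+e^{\beta(\psi(u_i)-\rho)}-1\big]\le\sum_i\lambda(u_i)\Big[\beta(1-\rho)+\frac{\beta^2\rho^2}2\Big]=0.\]
The downward jumps of $N\Psi$ are at most $1$. By optional stopping, each excursion of $\Psi(U)$ in $[0,\gamma']$ reaches $[0,\gamma]$ with conditional probability at most $e^{\beta-\beta(\gamma'-\gamma)N}$. An excursion can only end at a spike. So the mean number of excursions begun by time $t$ is at most $1+\E_un(t)\le CN(1+t)$. This proves the first bound. The second follows from the first and \eqref{eq:nospike}, after decreasing $c$.
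\end{proof}

\section{Longtime behavior of the limit process}\label{sec:limit}
Consider a solution as in Theorem~\ref{th:lim}, and let $m_t=\E\bar U(t)$. Using \eqref{eq:psi},
\[m_t'=-\alpha m_t+\E[(h-\bar U)\lambda(\bar U)]\le-\alpha m_t+h\lambda(h),\qquad
\frac d{dt}\mu_t(\psi)=z_t\big(h\mu_t(\psi')-1\big).\]
By \eqref{eq:rho}, $\mu_t(\psi)\ge\gamma\wedge\gamma_0$ for all $t$. Since $c\psi(x)\le\lambda(x)\le kx$, we obtain
\begin{equation}\label{eq:z}
m_t\le K\vee\frac{h\lambda(h)}\alpha,\qquad c\le z_t\le km_t,
\end{equation}
where $c$ depends on $\mu_0$ only through $\gamma$.

\subsection{The spike clock}
Take $s=\int_0^tz_r\,dr$ as the new time. Let $t(s)$ be its inverse and $\theta(s)=1/z_{t(s)}$. In this time the drift is $h-\alpha\theta\bar U$, the jump rate is $\theta\lambda(\bar U)$, and the mean number of jumps in $ds$ is $ds$. For any positive measurable $\theta$ and $\sigma\le s$, put
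\[x_\theta(\sigma,s)=h\int_\sigma^se^{-\alpha\int_r^s\theta}dr,\qquad
S_\theta(\sigma,s)=\exp\Big(-\int_\sigma^s\theta(r)\lambda(x_\theta(\sigma,r))dr\Big).\]
These are the potential and the survival probability of a neuron reset at time $\sigma$. If $\theta$ takes values in a fixed interval $[\theta_-,\theta_+]\subset(0,\infty)$, then
\begin{equation}\label{eq:xS}
x_\theta\le C,\qquad x_\theta(\sigma,s)\ge c\ \text{ if }s-\sigma\ge1,\qquad e^{-C(s-\sigma)}\le S_\theta(\sigma,s)\le Ce^{-c(s-\sigma)}.
\end{equation}
Decomposing according to the last jump gives
\begin{equation}\label{eq:rep}
\mu_{t(s)}=\nu_s+\int_0^sS_\theta(\sigma,s)\,\delta_{x_\theta(\sigma,s)}\,d\sigma,
\end{equation}
where $\nu_s$ is the part of the law that has not jumped. Before the first jump, the potential lies between $x_\theta(0,s)$ and $\bar U(0)+x_\theta(0,s)$. Hence $\int(1+x)d\nu_s\le Ce^{-cs}$. Moreover $\frac d{ds}\nu_s(1)=-\theta(s)\nu_s(\lambda)$.

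For constant $\theta$, the hazard $\theta\lambda(x_\theta(0,r))=\theta\lambda\big(\frac h{\alpha\theta}(1-e^{-\alpha\theta r})\big)$ increases from $0$ to $R$ as $\theta$ runs over $(0,\infty)$. Thus $\int_0^\infty S_\theta(0,r)dr$ moves continuously from $+\infty$ to $1/R<1$, and equals $1$ at some $\theta_*$. Define
\begin{equation}\label{eq:g}
g=\int_0^\infty S_{\theta_*}(0,r)\,\delta_{x_{\theta_*}(0,r)}\,dr.
\end{equation}
This is the stationary law of the renewal process obtained by freezing $z=1/\theta_*$. Since $\theta_*g(\lambda)=1$, it is invariant for \eqref{eq:lim}, and $p_*=1/\theta_*$. It has a positive density on $[0,\bar u)$, where $\bar u=hp_*/\alpha$, and this density is bounded near $0$.

\subsection{A monotone kernel}
The next lemma is the heart of the proof. Put $\Phi_\theta(s)=\int_0^sS_\theta(\sigma,s)d\sigma$.

\begin{lem}\label{le:kernel}
Let $\theta^0,\theta^1$ take values in $[\theta_-,\theta_+]$, and let $w=\theta^1-\theta^0$. There is a kernel $\Gamma(r,s)$, $0\le r\le s$, Lipschitz in $s$, such that
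\[\Phi_{\theta^0}(s)-\Phi_{\theta^1}(s)=\int_0^s\Gamma(r,s)w(r)dr,\qquad 0\le\Gamma\le Ce^{-c(s-r)},\qquad0\le-\partial_s\Gamma\le C\Gamma.\]
For $r\ge2$ we also have $\Gamma(r,r)\ge c$ and $-\partial_s\Gamma\ge c\Gamma$. The constants depend only on $\theta_\pm,\alpha,h,\lambda$.
\end{lem}
\begin{proof}
Let $\theta=\theta^0+\ep w$ for $\ep\in[0,1]$, and drop the index $\theta$. For $\sigma\le r\le q$ put $v(q)=x(\sigma,r)e^{-\alpha\int_r^q\theta}$. This is what remains at time $q$ of the potential present at time $r$. From $\partial_qx=h-\alpha\theta x$ we get
\[\partial_\ep x(\sigma,q)=-\alpha\int_\sigma^qx(\sigma,r)e^{-\alpha\int_r^q\theta}w(r)\,dr.\]
Let $\lambda'$ be the right derivative of $\lambda$. By the chain rule for Lipschitz functions and Fubini's theorem, $\ln S(\sigma,s)$ is absolutely continuous in $\ep$, with
\[-\partial_\ep\ln S(\sigma,s)=\int_\sigma^sD(\sigma,r,s)w(r)dr,\qquad
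D(\sigma,r,s)=\lambda(v(r))+\int_r^s\lambda'(x(\sigma,q))v'(q)\,dq.\]
The identity of the lemma therefore holds with
\[\Gamma(r,s)=\int_0^1\int_0^rS(\sigma,s)D(\sigma,r,s)\,d\sigma\,d\ep.\]

Now $x(\sigma,q)\ge v(q)$, so by concavity $0\le\lambda'(x(\sigma,q))\le\lambda'(v(q))$. Since $v'=-\alpha\theta v\le0$, it follows that
\[\lambda(v(s))\le D\le\lambda(v(r))\le C,\qquad0\le-\partial_sD\le Cv(s)\le C\lambda(v(s))\le CD.\]
Consequently
\[\theta(s)\lambda(x(\sigma,s))\,SD\le-\partial_s(SD)\le C\,SD.\]
With \eqref{eq:xS} this gives the bounds valid for all $r$. It also gives $-\partial_s\Gamma\ge c\Gamma$ when $s\ge r+1$. If $2\le r\le s\le r+1$, keep only $\sigma\in[r-2,r-1]$ in the integral. There $S$, $v(s)$ and $x(\sigma,s)$ are bounded below. So $\Gamma\ge c$ and $-\partial_s\Gamma\ge c$, while $\Gamma\le C$.
\end{proof}

\subsection{Convergence to equilibrium}\label{sec:conv}
\begin{proof}[Proof of Theorem~\ref{th:lim}]
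By \eqref{eq:z}, Lemma~\ref{le:kernel} applies to $\theta^0=\theta_*$ and $\theta^1=\theta$, with constants depending on $\mu_0$ only through $\gamma$ and $K$. Taking total masses in \eqref{eq:rep} and \eqref{eq:g},
\[\Phi_{\theta_*}(s)-\Phi_\theta(s)=\nu_s(1)-\int_s^\infty S_{\theta_*}(0,r)dr.\]
This function and its derivative are $O(e^{-cs})$, and the same is true of $\int_0^2\Gamma(r,s)w(r)dr$. Let $w^\pm$ be the positive and negative parts of $w=\theta-\theta_*$. For $s\ge2$ put
\[P^\pm(s)=\int_2^s\Gamma(r,s)w^\pm(r)dr,\qquad a^\pm(s)=-\int_2^s\partial_s\Gamma(r,s)w^\pm(r)dr.\]
Then $E:=P^+-P^-$ satisfies $|E|+|E'|\le Ce^{-cs}$. Almost everywhere,
\[cP^\pm\le a^\pm\le CP^\pm,\qquad(P^\pm)'=\Gamma(s,s)w^\pm-a^\pm,\qquad\Gamma(s,s)w=a^+-a^-+E'.\]
Therefore $P=P^++P^-$ satisfies
\[P'=|a^+-a^-+E'|-a^+-a^-\le-2(a^+\wedge a^-)+|E'|\le-c(P-|E|)+|E'|,\]
because $2(P^+\wedge P^-)=P-|E|$. Since $P(2)=0$, we get $P(s)\le Ce^{-cs}$. Then $|w(s)|\le C(P+|E'|)\le Ce^{-cs}$ almost everywhere.

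It follows that $|x_\theta-x_{\theta_*}|(\sigma,s)+|S_\theta-S_{\theta_*}|(\sigma,s)\le Ce^{-cs}$ for $\sigma\in[s/2,s]$. The remaining parts of \eqref{eq:rep} and \eqref{eq:g} have exponentially small mass and first moment. Testing against $1$-Lipschitz functions vanishing at $0$ gives $W_1(\mu_{t(s)},g)\le Ce^{-cs}$. Finally $s\ge c\,t(s)$ by \eqref{eq:z}. Uniqueness of $g$ follows.
\end{proof}

\subsection{Propagation of chaos}
We use the coupling of \cite[Section 4.2]{LM}, but we need exponential error bounds. Let $\mu_0$ be supported in $[0,K]$, and let $(\mu_t,z_t)$ be the corresponding solution. Let $\bar U_i$ solve \eqref{eq:lim} with this function $z$ and with $\pi^i$ in place of $\pi$. The initial values $\bar U_i(0)$ are independent of each other and of the $\pi^i$, and the average of their laws is $\mu_0$.

\begin{lem}\label{le:chaos}
Given $K$ and $T$ there is $C$, and given also $\ep>0$ there is $c>0$, such that the following holds for all such $\mu_0$ and all $u\in\cC_K$. With probability at least $1-e^{-cN}$, for all $t\le T$,
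\[\|U(t)-\bar U(t)\|+W_1(\mu[U(t)],\mu_t)+\Big|\frac{n(t)}N-\int_0^tz\Big|\le C\big(\ep+\|u-\bar U(0)\|\big).\]
\end{lem}
\begin{proof}
On $[0,T]$ all $\bar U_i$ are bounded by $C$, by \eqref{eq:z}. So are all $U_i$, outside an event of probability $e^{-N}$, by Lemma~\ref{le:apriori}. Let $\bar n$ count the jumps of the $\bar U_i$. These processes are independent, with average law $\mu_t$. Outside an event of exponentially small probability,
\[\sup_{t\le T}\Big|\frac{\bar n(t)}N-\int_0^tz\Big|\le\ep,\qquad\sup_{t\le T}W_1(\mu[\bar U(t)],\mu_t)\le\ep.\]
Indeed, at a fixed time this follows from Chernoff's bound and a finite net of the $1$-Lipschitz functions on $[0,C]$ vanishing at $0$. A finite grid of times suffices, since $\bar n$ is monotone and $\|\bar U(t)-\bar U(t')\|\le C|t-t'|+C|\bar n(t)-\bar n(t')|/N$.

Let $d(t)=\|U(t)-\bar U(t)\|$, and let $Na(t)$ be the number of asynchronous spikes up to $t$. Then $|n(t)/N-\int_0^tz|\le a(t)+\ep$. Suppose that neuron $i$ has had no asynchronous spike. Integrating by parts since its last reset, we find $|U_i(t)-\bar U_i(t)|\le|u_i-\bar U_i(0)|+2h(a(t)+\ep)$. There are at most $Na(t)$ other neurons, so
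\[d(t)\le d(0)+Ca(t)+2h\ep.\]
The counting process $Na$ has intensity at most $kNd$. Hence $\exp(Na(t)-2kN\int_0^td)$ is a supermartingale, and $a(t)\le\ep+2k\int_0^td$ for all $t$, outside an event of probability $e^{-\ep N}$. Gronwall's lemma concludes.
\end{proof}

From now on $K\ge K_1\vee\bar u$, with $K_1$ from Lemma~\ref{le:apriori}, and $\cG_{\delta,K}=\cB_\delta\cap\cC_K$. Take $\bar U(0)=u$ in Lemma~\ref{le:chaos}, and use Theorem~\ref{th:lim} and Lemma~\ref{le:apriori}. This gives the following.

\begin{cor}\label{co:return}
For all $\gamma,\delta>0$ there is $T_0\ge1$ with the following property. For each $T\ge T_0$ there is $c>0$ such that $\P_u(U(T)\notin\cG_{\delta,K})\le e^{-cN}$ for all $u\in\cA_\gamma\cap\cC_K$.
\end{cor}

We also need to compare with the stationary solution. Let $G$ be the quantile function of $g$, which is continuous on $[0,1]$. The \emph{stratified sample} attached to $u$ consists of independent variables $x_i=G(q_i)$, where $q_i$ is uniform on $[\frac{j-1}N,\frac jN]$ and $j$ is the rank of $u_i$. Their average law is $g$, and $\|u-x\|\le W_1(\mu[u],g)+\bar u/N$. Take $\bar U(0)=x$ and $\ep=\delta$ in Lemma~\ref{le:chaos}. For $u\in\cG_{\delta,K}$, with probability at least $1-e^{-cN}$,
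\begin{equation}\label{eq:stat}
\|U(t)-\bar U(t)\|+W_1(\mu[U(t)],g)\le C_{K,T}\,\delta\qquad\text{for all }t\le T.
\end{equation}

\section{Exponentiality: a general criterion}\label{sec:gen}
The following variant of \cite[Theorem 5.3]{LM} also covers $L$, which is not a stopping time. Let $\zeta$ be $L$ or an exit time $\tau$, and put $F_u(t)=\P_u(\zeta>t)$.

\begin{prop}\label{pr:gen}
There are universal constants $C,\ep_0>0$ with the following property. Suppose that $\zeta$ is almost surely finite. Suppose that, for a closed set $\cG\neq\emptyset$, some $s>0$ and some $\ep\in(0,\ep_0]$,
\begin{enumerate}
\item[(H1)] $F_u(2s)\ge1-\ep$ for $u\in\cG$;
\item[(H2)] $\sup_t|F_u(t)-F_v(t)|\le\ep$ for $u,v\in\cG$;
\item[(H3)] $\P_u(\zeta>s,\ \tau_\cG>s)\le\ep$ for all $u$.
\end{enumerate}
Then there is $m\ge s/(C\sqrt\ep)$ such that, for all $u$,
\[\sup_{t\ge0}|F_u(t)-e^{-t/m}|\le C\sqrt\ep+1-F_u(s),\qquad F_u(s+m)\le\tfrac12.\]
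\end{prop}
\begin{proof}
Fix $u_0\in\cG$ and write $F=F_{u_0}$. Given $u$ and $t\ge0$, let $\sigma$ be the first visit to $\cG$ at or after time $t$. Let $\mathcal E=\{\sigma\le t+s\}$, intersected with $\{\tau>\sigma\}$ if $\zeta=\tau$. By (H3), $\P_u(\zeta>t+s,\mathcal E^c)\le\ep$. On $\mathcal E$, for $r\ge0$, we have $\P_u(\zeta>t+s+r\mid\mathcal F_\sigma)=F_{U(\sigma)}(t+s+r-\sigma)$. So (H2) gives
\begin{equation}\label{eq:sand}
\P_u(\mathcal E)F(r+s)-\ep\le F_u(t+s+r)\le\P_u(\mathcal E)F(r)+2\ep.
\end{equation}
Taking $r=s$ and $r=0$, and using (H1),
\[\P_u(\mathcal E)-2\ep\le F_u(t+2s)\le F_u(t+s)\le\P_u(\mathcal E)+2\ep.\]
For $u=u_0$, this and (H1) show that $F(r)-F(r+s)\le4\ep$ for all $r\ge0$. Returning to \eqref{eq:sand}, we obtain
\begin{equation}\label{eq:fun}
|F_u(t+r)-F_u(t)F(r)|\le7\ep\qquad\text{for all }u,\ t\ge s,\ r\ge0.
\end{equation}

Let $\beta$ be the first multiple of $s$ with $q:=F(\beta)\le1-\sqrt\ep$. Then $\beta\ge s$ and $q\ge1-\sqrt\ep-4\ep$. By \eqref{eq:fun} and induction, $|F(j\beta)-q^j|\le7\ep/(1-q)\le7\sqrt\ep$ for all $j$. Define $m$ by $e^{-\beta/m}=q$. Then $s/m\le C\sqrt\ep$, and by monotonicity $\sup_t|F(t)-e^{-t/m}|\le C\sqrt\ep$. Both claims now follow from \eqref{eq:fun} with $t=s$.
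\end{proof}

\section{Exponentiality for the system of neurons}\label{sec:meta}
Fix $\cD$ and $\delta$ as in Theorem~\ref{th:exit}, and let $\zeta$ be $L$ or $\tau$. For Theorem~\ref{th:L} one may take $\cD=\cB_\delta$, which is contained in $\cA_\delta$ for small $\delta$.

\subsection{Hitting times}
\begin{lem}\label{le:trap}
There are $\delta_0\in(0,\delta)$, $T\ge2$ and $c_1>0$ such that the following holds with $\cG=\cG_{\delta_0,K}$. For $u\in\cG$, with probability at least $1-e^{-c_1N}$,
\begin{equation}\label{eq:good}
U(t)\in\cB_\delta\ \text{ for all }t\le T,\qquad U(T)\in\cG,\qquad n(1)\ge c_1N.
\end{equation}
\end{lem}
\begin{proof}
By Theorem~\ref{th:lim}, there is $T_1$ such that the solution started from $\mu[u]$ is within $\delta/2$ of $g$ after time $T_1$, for all $u\in\cA_\delta\cap\cC_K$. Choose $\delta_0<\delta$ with $C_{K,T_1}\delta_0\le\delta$. Then choose $T\ge T_1\vee2$ by Corollary~\ref{co:return}, so that the second property holds. The first property follows from \eqref{eq:stat} on $[0,T_1]$, and from Lemma~\ref{le:chaos} with $\bar U(0)=u$ on $[T_1,T]$. The third follows from the same lemma and \eqref{eq:z}.
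\end{proof}

Call the period $[jT,(j+1)T]$ \emph{good} if \eqref{eq:good} holds for the process shifted by $jT$. From $\cG$, the first $j$ periods are good outside an event of probability $je^{-c_1N}$. In particular,
\begin{equation}\label{eq:early}
\P_u(\zeta\le t)\le(t+2)e^{-c_1N},\qquad u\in\cG,\ t\ge0.
\end{equation}

\begin{lem}\label{le:rec}
We have $\sup_u\E_u\zeta<\infty$. For every $\eta>0$, with $s=e^{\eta N}$, we have $\sup_u\P_u(\zeta>s,\ \tau_\cG>s)\le e^{-cN^2}$.
\end{lem}
\begin{proof}
From any state, $U(N)\in\cC_K$ with probability at least $1/2$, by Lemma~\ref{le:apriori}. If there is then no further spike, $U(N+N^2)$ lies in $\mathcal Z=[0,Ke^{-\alpha N^2}]^N$, which is disjoint from $\cD$. So $\sup_u\P_u(\zeta>N+N^2)<1$, and Lemma~\ref{le:mean} gives the first claim.

Choose $\gamma>0$ with $C_K\gamma\le\eta/2$, where $C_K$ is as in \eqref{eq:nospike}. From $\cC_K\cap\cA_\gamma$, the process reaches $\cG$ in bounded time with probability at least $1/2$, by Corollary~\ref{co:return}. From $\cC_K\setminus\cA_\gamma$, there is no further spike with probability at least $e^{-\eta N/2}$. Hence
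\[\P_u(\tau_{\cG\cup\mathcal Z}>s)\le\big(1-\tfrac14e^{-\eta N/2}\big)^{\lfloor s/(N+N^2)\rfloor}.\]
Finally, from $\mathcal Z$ a further spike has probability at most $NkKe^{-\alpha N^2}/\alpha$.
\end{proof}

\subsection{Coupling two systems}
\begin{prop}\label{pr:couple}
Let $0<\eta\le c_1/4$ and $s=e^{\eta N}$. If $U$ and $\tilde U$ are synchronously coupled and start in $\cG$, then $\P(U(s)\ne\tilde U(s))\le3e^{-3c_1N/4}$.
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $\eta'=\alpha\eta/(2k)$. We find a multiple $T'$ of $T$ such that
\[\P(\|U(T')-\tilde U(T')\|\le\eta')\ge1/2.\]
Consider two single neurons in $[0,\bar u]$, with constant drive $hp_*$ and the same Poisson measure. Suppose that this measure has exactly one point in $[0,2]\times[0,\lambda(\bar u)]$, and that it lies in $[1,2]\times[0,\lambda(\bar u(1-e^{-\alpha}))]$. Then both neurons fire at that point and agree afterwards. Their mean distance at time $t$ is therefore at most $Ce^{-ct}$. Choose a multiple $T_2$ of $T$ at which this is at most $\eta'/8$, and then $\delta_1$ with $C_{K,T_2}\delta_1\le\eta'/4$.

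By Corollary~\ref{co:return}, there is a multiple $T_3$ of $T$ at which both systems are in $\cG_{\delta_1,K}$ with probability $1-o(1)$. From then on, compare each system with its stationary version through \eqref{eq:stat}. After a further time $T_2$, the two stationary versions are within $\eta'/2$ of each other with probability at least $3/4$. So $T'=T_3+T_2$ works.

\textbf{Step 2.} Let $T''=T'+N^2T$. By Step 1 and Lemma~\ref{le:harnack}(1), there is no asynchronous spike after $T'$ with probability at least $\frac12e^{-\eta N/2}$.

In a good period, a neuron of $U$ that does not fire in the first unit of time has potential at least $hc_1e^{-2\alpha}$ during the second unit, until it fires. So it fires in that period if its Poisson measure has a point below $\lambda(hc_1e^{-2\alpha})$ during the second unit. Consequently, every neuron of $U$ fires in $(T',T'']$, outside an event of probability
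\[(T'+N^2)e^{-c_1N}+Ne^{-cN^2}\le e^{-c_1N/2}.\]
When both events occur, $U(T'')=\tilde U(T'')$. This has probability at least $\frac14e^{-\eta N/2}$.

\textbf{Step 3.} Outside an event of probability $2se^{-c_1N}$, both systems are in $\cG$ at all multiples of $T$ up to time $s$. Once equal, they remain equal. Repeating Step 2 gives
\[\P(U(s)\ne\tilde U(s))\le2se^{-c_1N}+\big(1-\tfrac14e^{-\eta N/2}\big)^{\lfloor s/T''\rfloor}\le 3e^{-3c_1N/4}.\qedhere\]
\end{proof}

\subsection{Conclusion}\label{sec:concl}
\begin{proof}[Proof of Theorems~\ref{th:L} and~\ref{th:exit}]
Condition \eqref{eq:safe} follows from metastability, by evaluating the distribution function at $t=e^{-cN/2}$. It holds in case (1) by \eqref{eq:early}, after increasing $K$ if necessary, and in case (2) by Lemma~\ref{le:surv}. The same lemma gives \eqref{eq:safe} for $L$ with $\cK=\cA_\gamma$. It remains to deduce metastability of $\zeta$ from \eqref{eq:safe}.

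Take $\eta=c_0\wedge(c_1/4)$, $s=e^{\eta N}$ and $\ep=e^{-c_1N/2}$. Then (H1) follows from \eqref{eq:early}, and (H3) from Lemma~\ref{le:rec}. If two synchronously coupled systems agree at time $s$, and both $\zeta$ and $\tilde\zeta$ exceed $s$, then $\zeta=\tilde\zeta$. So (H2) follows from Proposition~\ref{pr:couple} and \eqref{eq:early}. Proposition~\ref{pr:gen} now provides $m\ge e^{cN}$, with $m\ge s$, such that
\[\sup_{u\in\cK}\sup_{t\ge0}|F_u(t)-e^{-t/m}|\le e^{-cN}.\]
Since $F_u(s+m)\le1/2$ for all $u$, Lemma~\ref{le:mean} gives $\sup_u\E_u\zeta\le Cm$. Write $\E_u\zeta=\int_0^{Nm}F_u+\E_u(\zeta-Nm)_+$ and apply that lemma again. For $u\in\cK$,
\[\Big|\frac{\E_u\zeta}m-1\Big|\le Ne^{-cN}+e^{-N}+\frac{C_0N}m+CF_u(Nm),\]
which is exponentially small. Since $\sup_t|e^{-at}-e^{-t}|\le C|a-1|$ for $a\ge1/2$, the three required estimates follow.
\end{proof}

\section{The exponential order of the last spiking time}\label{sec:V}
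\subsection{The cost of extinction}
Fix $T>0$. A \emph{history} is a pair $\omega=(x,\xi)$, where $x\ge0$ and $\xi=(t_1\le\dots\le t_{|\xi|})$ is a finite sequence of spiking times in $[0,T]$. Let $\Omega_T$ be the Polish space of histories with $x\le\bar u$. Let $d\xi$ be Lebesgue measure on each simplex, with unit mass on the empty sequence.

Let $J$ be a finite measure on $[0,T]$, of mass $|J|$. If $r$ is the last point of $\xi$ strictly before $t$, with $r=0$ when there is none, put
\begin{gather*}
u^J_t(\omega)=xe^{-\alpha t}\one_{\{\xi\cap[0,t)=\emptyset\}}+h\int_{(r,t)}e^{-\alpha(t-q)}J(dq),\\
p^J(\omega)=\prod_{t\in\xi}\lambda(u_t^J)\,\exp\Big(-\int_0^\infty\lambda(u^J_t)dt\Big).
\end{gather*}
Then $p^J(x,\xi)d\xi$ is the law of the spikes of a neuron with input $J$, restricted to the event that it does not fire after $T$. Integration by parts gives
\begin{equation}\label{eq:lipJ}
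|u^J_t-u^{J'}_t|\le2h\,e^{-\alpha(t-T)_+}\sup_q\big|J[0,q]-J'[0,q]\big|.
\end{equation}
For the network, with $J_N=\frac1N\sum_i\sum_{t\in\xi_i}\delta_t$, the likelihood formula reads
\begin{equation}\label{eq:lik}
\P_y(L\le T)=\int\prod_{i=1}^Np^{J_N}(y_i,\xi_i)\,d\xi_1\cdots d\xi_N.
\end{equation}

For a law $Q$ on $\Omega_T$, let $J_Q$ be the mean of the point measure $\xi$. Let $\mathcal Q_T$ be the set of laws $Q=f(x,\xi)g(dx)d\xi$ with first marginal $g$ and $|J_Q|<\infty$. Put $I(Q,J)=\int\ln(f/p^J)dQ\in[0,\infty]$ and $I(Q)=I(Q,J_Q)$. We define
\begin{equation}\label{eq:V}
V=\inf_{T>0}\ \inf_{Q\in\mathcal Q_T}I(Q).
\end{equation}
Choosing $\xi=\emptyset$ shows that $V\le g(\varphi)<\infty$. We write $\mathcal H$ for relative entropy. We denote by $P_\Lambda=e^{-\Lambda T}\Lambda^{|\xi|}g(dx)d\xi$ the law under which $\xi$ is a Poisson process of rate $\Lambda$.

\begin{lem}\label{le:up}
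For all $\eta>0$ and $K$, and all small enough $\delta>0$, we have for every $T$
\[\limsup_N\frac1N\ln\sup_{y\in\cG_{\delta,K}}\P_y(L\le T)\le-V+\eta.\]
\end{lem}
\begin{proof}
\textbf{Step 1.} Let $q_N(\ep)=\int_{\cB_\ep}\P_x(L\le T)g^{\otimes N}(dx)$. We show that
\begin{equation}\label{eq:qN}
\lim_{\ep\to0}\limsup_N\frac1N\ln q_N(\ep)\le-V.
\end{equation}
By Lemma~\ref{le:apriori}, there is $n_0$ such that $n(T)>n_0N$ has probability at most $e^{-(V+1)N}$. Put $\Lambda=\lambda(\bar u+hn_0)$. For $|J_Q|\le n_0$ define
\[F(Q)=\int\ln\big(p^{J_Q}e^{\Lambda T}\Lambda^{-|\xi|}\big)dQ\le\Lambda T.\]
Let $Q_N$ be the empirical measure of $N$ independent histories with law $P_\Lambda$. The function $\chi=|\xi|\sqrt{\ln(2+|\xi|)}$ satisfies $P_\Lambda(e^\chi)<\infty$. So by \eqref{eq:lik}, for $A$ large enough,
\[q_N(\ep)\le2e^{-(V+1)N}+\E\big[e^{NF(Q_N)};Q_N\in\mathcal S_\ep\big].\]
Here $\mathcal S_\ep$ is the set of $Q$ with $|J_Q|\le n_0$, $Q(\chi)\le A$ and first marginal within $\ep$ of $g$ in $W_1$. This set is weakly compact, and $Q\mapsto J_Q$ is weakly continuous on it.

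The restriction of $F$ to $\mathcal S_\ep$ is upper semicontinuous at every $Q\ll P_\Lambda$. Indeed, let $Q_j\to Q$. Since $J=J_Q$ has no atoms, the distribution functions of $J_{Q_j}$ converge uniformly. By \eqref{eq:lipJ}, for any $\kappa>0$ the integrand of $F(Q_j)$ is eventually at most
\[\Lambda T+\kappa+\sum_{t\in\xi}\ln\Big(1\wedge\frac{\lambda(u_t^J)+\kappa}\Lambda\Big)-\int_0^\infty\lambda(u_t^J)dt.\]
This function is bounded above, and continuous at $P_\Lambda$-almost every history. Let $j\to\infty$ and then $\kappa\downarrow0$ to get $\limsup_jF(Q_j)\le F(Q)$.

By Sanov's theorem and Varadhan's upper bound \cite[Theorem 6.2.10 and Lemma 4.3.6]{DZ}, every upper semicontinuous $F^*$ that is bounded above satisfies
\[\limsup_N\frac1N\ln\E e^{NF^*(Q_N)}\le\sup\big(F^*-\mathcal H(\cdot|P_\Lambda)\big).\]
Apply this to the upper semicontinuous envelope of $F$, extended by $-\infty$ outside $\mathcal S_\ep$. The right side is then $\sup_{\mathcal S_\ep}(F-\mathcal H(\cdot|P_\Lambda))$. The function $F-\mathcal H(\cdot|P_\Lambda)$ is upper semicontinuous on the compact set $\mathcal S_\ep$. So, as $\ep\downarrow0$, its supremum decreases to the supremum over $\mathcal S_0$. On $\mathcal S_0$ it equals $-I$ wherever it is finite. This proves \eqref{eq:qN}.

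\textbf{Step 2.} Let $y\in\cG_{\delta,K}$ and $\ep\le\delta$. Draw $x$ from $g^{\otimes N}$ and arrange it in the same order as $y$, which does not change $\P_x(L\le T)$. If $x\in\cB_\ep$, then $\|x-y\|\le2\delta$ and
\[\frac1N\sum_i\ln^+\frac{y_i}{x_i}\le2\sqrt\delta+\frac1N\sum_i\one_{\{x_i<\sqrt\delta\}}\ln^+\frac K{x_i}.\]
The last average converges to $\int_0^{\sqrt\delta}\ln^+(K/x)g(dx)$, which tends to $0$ with $\delta$. So for $\delta$ small, depending on $\eta$ and $K$ only, Lemma~\ref{le:harnack}(2) gives $\P_y(L\le T)\le2e^{\eta N}q_N(\ep)$ for large $N$. Now apply \eqref{eq:qN}.
\end{proof}

\begin{lem}\label{le:low}
For every $\eta>0$ there are $T,\delta>0$ such that $\P_y(L\le T)\ge e^{-(V+\eta)N}$ for all $y\in\cB_\delta$.
\end{lem}
\begin{proof}
The difficulty is that $\lambda$ vanishes at $0$. Given $J$, let $B_M$ be the set of histories with $|\xi|\le M$ and $u_t^J\ge1/M$ for all $t\in\xi$. Call $Q$ \emph{regular} if $Q(B_M)=1$ for some $M$, with $J=J_Q$.

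\textbf{Step 1.} The infimum \eqref{eq:V} can be restricted to regular laws. Let $I(Q)<\infty$, and write $J=J_Q=j(t)dt$. Then $Q(B_M)\uparrow1$. With $\Lambda=\lambda(\bar u+h|J|)$ we have $p^J\le\Lambda^{|\xi|}$, so $\mathcal H(Q|P_\Lambda)<\infty$. The entropy inequality gives $\int\phi j\le\mathcal H(Q|P_\Lambda)+\Lambda\int(e^\phi-1)$ for bounded $\phi$. Taking $\phi=\ln^+(j\wedge\ell)$ and $\ell\to\infty$, we see that $j\ln^+j$ is integrable.

Let $Q_M$ be obtained from $Q$ by erasing all spikes of the histories outside $B_M$. Its mean measure has a density $j_M\uparrow j$. We replace the lost input by spikes of a small group of neurons with high initial potential. Fix $\kappa\in(0,1/2)$ and put $j'=(1-\kappa)(j-j_M)/\kappa$. For large $M$, $\int j'\le1/2$. Define $Q'$ as follows. The potential $x$ has law $g$. If $x$ is above the median of $g$, there is a single spike with sub-probability density $2j'$. In all other cases there is no spike.

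The mixture $\tilde Q=(1-\kappa)Q_M+\kappa Q'$ has mean measure $\tilde J=(1-\kappa)J$. Since $(1-\kappa)u^J\le u^{\tilde J}\le u^J$, the law $\tilde Q$ is regular and $p^{\tilde J}\ge(1-\kappa)^{|\xi|}p^J$. By convexity of the entropy,
\[I(\tilde Q)\le I(Q_M,J)+|J|\ln\frac1{1-\kappa}+\kappa I(Q',\tilde J).\]
As $M\to\infty$, $I(Q_M,J)\to I(Q)$ by dominated convergence. Indeed, the density of $Q_M$ is $f\one_{B_M}$ on $\{\xi\ne\emptyset\}$, and on $\{\xi=\emptyset\}$ it is at most $1$ while $p^J$ is bounded below. On the support of $Q'$, $p^{\tilde J}$ is bounded below by a constant independent of $M$ and $\kappa$. Hence $I(Q',\tilde J)\le C+\int j'\ln^+(2j')$, and the integral tends to $0$ as $M\to\infty$. Thus $\limsup_MI(\tilde Q)\le I(Q)+C\kappa$, with $\kappa$ arbitrary.

\textbf{Step 2.} Take $T$ and a regular $Q\in\mathcal Q_T$ with $I(Q)\le V+\eta/2$. Let $f$ be its density, $J=J_Q$, and let $\kappa>0$ be small. Let $x$ be the stratified sample attached to $y\in\cB_\delta$.

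For $\delta$ small we have $\|x-y\|\le\kappa$, and also $y_i\ge x_i-\kappa$ for every $i$. To see the latter, suppose that the quantile function of $\mu[y]$ is below $G-\kappa$ at some point. Since it is non-decreasing, it is below $G-\kappa/2$ on an interval to the left of that point. The length of this interval is bounded below, because $G$ is uniformly continuous and $G(0)=0$. This contradicts $y\in\cB_\delta$.

Given $x$, draw the $\xi_i$ independently with densities $f(x_i,\cdot)$. The histories $\omega_i=(x_i,\xi_i)$ are independent, with average law $Q$. The weak law of large numbers applies to them, by truncation and Chebyshev's inequality. So with probability at least $1/2$,
\[\sup_t\big|J_N[0,t]-J[0,t]\big|\le\kappa,\qquad\frac1N\sum_i\ln\frac f{p^J}(\omega_i)\le I(Q)+\kappa.\]
On this event, \eqref{eq:lipJ} and regularity give $u_t^{J_N}(y_i,\xi_i)\ge(1-C\kappa)u^J_t(\omega_i)$ at every spike, where $C$ depends on $Q$. There are at most $MN$ spikes, and the integrated rates change by at most $C\kappa N$ in total. Therefore
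\[\prod_ip^{J_N}(y_i,\xi_i)\ge e^{-C\kappa N}\prod_ip^J(\omega_i)\ge e^{-(I(Q)+C\kappa)N}\prod_if(\omega_i).\]
Insert this in \eqref{eq:lik} and average over $x$. We get $\P_y(L\le T)\ge\frac12e^{-(I(Q)+C\kappa)N}$.
\end{proof}

\subsection{Convergence of the exponent}
We now argue as in Freidlin--Wentzell theory \cite{FW}.
\begin{proof}[Proof of Theorem~\ref{th:V}, convergence and positivity]
Fix $\eta>0$ and $K\ge K_{V+1}\vee K_1\vee\bar u$. Choose $\delta$ so that Lemmas~\ref{le:up} and~\ref{le:low} apply and $\cB_\delta\subset\cA_\delta$. Choose $\gamma_1\le\delta$ with $C_K\gamma_1\le\eta$. Let $T_0$ and $c$ be given by Corollary~\ref{co:return} for $\gamma_1$ and $\delta$.

From any state, $U(N)\in\cC_K$ with probability at least $1/2$. From $\cC_K\setminus\cA_{\gamma_1}$, there is no further spike with probability at least $e^{-\eta N}$. From $\cC_K\cap\cA_{\gamma_1}$, the process is in $\cB_\delta$ at time $T_0$ with probability at least $1/2$, and then Lemma~\ref{le:low} applies. Hence $\inf_u\P_u(L\le N+T_0+T)\ge\frac14e^{-(V+\eta)N}$. By Lemma~\ref{le:mean},
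\[\sup_u\E_uL\le CNe^{(V+\eta)N}.\]

For the lower bound, fix an integer $\ell\ge(V+1)/c$. Start from $y\in\cG_{\delta,K}$ and observe the process at times $T_0,2T_0,\dots,\ell T_0$. If it is never seen in $\cG_{\delta,K}$, one of three things happens.
\begin{itemize}
\item It is seen outside $\cC_K$. This has probability at most $\ell e^{-(V+1)N}$.
\item It is always seen in $(\cC_K\cap\cA_{\gamma_1})\setminus\cG_{\delta,K}$. This has probability at most $e^{-\ell cN}$.
\item It is seen in $\cC_K\setminus\cA_{\gamma_1}$. By \eqref{eq:nospike}, this has probability at most $e^{\eta N}\P_y(L\le\ell T_0)$, which is at most $e^{-(V-3\eta)N}$ by Lemma~\ref{le:up}.
\end{itemize}
If $V>4\eta$, it follows that with probability tending to one the process makes $\lceil e^{(V-4\eta)N}\rceil$ successive returns to $\cG_{\delta,K}$ at multiples of $T_0\ge1$. It then fires again with probability at least $1-e^{-\delta N}$. So $\E_yL\ge\frac12e^{(V-4\eta)N}$. Theorem~\ref{th:L}, applied to $\cA_{\gamma\wedge\delta}$, transfers this to all $u\in\cA_\gamma$, up to a factor $2$. The same theorem gives $\E_uL\ge e^{c'N}$ for some $c'>0$, so $V>0$ by the upper bound. Since $\eta$ is arbitrary, the convergence follows.
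\end{proof}

\subsection{Linear rates}
\begin{proof}[Proof of Theorem~\ref{th:V}, comparison with $\Vl$]
We use a threshold construction like that of Sellke for epidemics \cite{Se}. Take independent standard exponential variables $E_1,\dots,E_N$ and $E'_1,E'_2,\dots$. Neuron $i$ starts with threshold $E_i$, and the neuron emitting the $\sigma$-th spike receives the new threshold $E'_\sigma$. A neuron fires when the integral of its rate since its last reset, or since time $0$, reaches its threshold.

Define the \emph{load} of neuron $i$ as this integral plus $\varphi(U_i)$. The load is constant between spikes. When another neuron fires it increases by at most $R/N$, with equality if $\lambda$ is linear. Call a neuron \emph{silent} if its load is below its threshold. The system stops exactly when all $N$ neurons are silent. Put
\[Y_j=\#\{i:E_i>\varphi(u_i)+Rj/N\}+\#\{\sigma\le j:E'_\sigma>R(j-\sigma)/N\}.\]
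After the $j$-th spike, each threshold counted here is still held by a silent neuron. If $\lambda$ is linear, there are no other silent neurons. Hence
\[n(\infty)\le\min\{j\ge0:Y_j\ge N\},\qquad\text{with equality if $\lambda$ is linear.}\]

The second term of $Y_j$ has the law of a sum $Z_j$ of independent Bernoulli variables with parameters $e^{-Rl/N}$, $0\le l<j$. For $j=N^2$ or $j=\infty$, and every $\beta\in\R$,
\[\frac1N\ln\E e^{\beta Z_j}\to\Xi(\beta):=\int_0^\infty\ln\big(1+(e^\beta-1)e^{-Rx}\big)dx=\frac1R\int_0^\beta\frac y{1-e^{-y}}dy.\]
This limit is finite and differentiable on $\R$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Z_j/N$ satisfies a large deviation principle whose rate is the Legendre transform of $\Xi$. Since $\Xi'(0)=1/R<1$ and $\Xi'(\beta_R)=1$, we get $\P(Z_j\ge N)=e^{-(\Vl(R)+o(1))N}$.

Using disjoint blocks of $N^2$ thresholds, we find $\E_un(\infty)\le N^2/\P(Z_{N^2}\ge N)$. Lemma~\ref{le:mean} then gives $V\le\Vl(R)$.

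Now let $\lambda$ be linear and $u=(N,\dots,N)\in\cA_{1/2}$. With probability $1-o(1)$, the first term of $Y_j$ vanishes for all $j$. So $\P_u(n(\infty)\le j)\le o(1)+j\P(Z_\infty\ge N)$. For small $\eta>0$, it follows that $n(\infty)>e^{(\Vl(R)-\eta)N}$ with probability $1-o(1)$. On the other hand, $\E_un(t)\le CN(1+t)$ by Lemma~\ref{le:apriori}. Hence $L>e^{(\Vl(R)-2\eta)N}$ with probability $1-o(1)$, and $V\ge\Vl(R)$.
\end{proof}

\section{A non-concave rate}\label{sec:cex}
The idea is to add a second active state, rarely reached but so stable that it dominates the mean.

\begin{proof}[Proof of Proposition~\ref{pr:cex}]
Let $\lambda_0(x)=2x\wedge\lambda_*$ and $\lambda=\lambda_0+A\chi$. Here $\chi$ is non-decreasing and Lipschitz, equal to $0$ on $[0,\frac18]$ and to $1$ on $[\frac14,\infty)$. Lemmas~\ref{le:apriori} and~\ref{le:mean} use only that the rate is non-decreasing, positive on $(0,\infty)$ and at most linear. So $\E_uL<\infty$, as in Lemma~\ref{le:rec}.

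\textbf{Step 1.} Consider the system with rate $\lambda_0$. Since $\Vl(2)\le\beta_2/2<1$, Theorem~\ref{th:V} shows that its last spike occurs before $e^N$ with probability $1-o(1)$. Its spikes are among the points of a Poisson process of rate $\lambda_*N$. Fix $\lambda_*$ so small that a unit interval contains more than $N/48$ such points with probability at most $e^{-2N}$. Then with probability $1-o(1)$, all potentials stay forever below
\[\frac1{16}+\frac1{48}\Big(1+\frac1{1-e^{-1}}\Big)<\frac18.\]
On this event the synchronously coupled system with rate $\lambda$ has the same trajectory. So $\P_u(L\le e^N)\to1$ for the rate $\lambda$, whatever the value of $A$.

\textbf{Step 2.} Let $\ell=\lceil N/2\rceil$, and suppose that $(t-\frac14,t]$ contains at least $\ell$ spikes. At any time $t'\in[t,t+\frac14]$, the last $\ell$ spikes lie in $(t'-\frac12,t']$. At least $N-\ell\ge N/3$ neurons emitted none of them, and these have potential at least $\frac12e^{-1/2}>\frac14$. The total rate is thus at least $AN/3$ throughout $[t,t+\frac14]$. So $(t,t+\frac14]$ also contains at least $\ell$ spikes, outside an event of conditional probability
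\[\P\big(\mathrm{Poisson}(AN/12)<\ell\big)\le e^{-(A/20-1)N}.\]
Until its first spike, each neuron has rate at least $\lambda_0(e^{-1/4}/16)$ on $[0,\frac14]$. So all neurons fire in $(0,\frac14]$ with probability at least $e^{-CN}$, where $C$ does not depend on $A$. Hence $\E_uL\ge c\,e^{(A/20-1-C)N}\ge e^{2N}$ if $A$ is large. Together with Step 1, this proves the proposition.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} M. Andr\'e, A result of metastability for an infinite system of spiking neurons, arXiv:1905.07053.
\bibitem{BOV} S. Brassesco, E. Olivieri, M. E. Vares, Couplings and asymptotic exponentiality of exit times, J. Stat. Phys. 93 (1998).
\bibitem{Co} Q. Cormier, A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions, Math. Neurosci. Appl. 4 (2024).
\bibitem{CLS} Q. Cormier, E. L\"ocherbach, V. Schmutz, On large networks of integrate-and-fire neurons with short-term synaptic plasticity, arXiv:2607.16017.
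\bibitem{CTV} Q. Cormier, E. Tanr\'e, R. Veltz, Long time behavior of a mean-field model of interacting neurons, Stochastic Process. Appl. 130 (2020).
\bibitem{CTV2} Q. Cormier, E. Tanr\'e, R. Veltz, Hopf bifurcation in a mean-field model of spiking neurons, Electron. J. Probab. 26 (2021).
\bibitem{CT} M. G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, Proc. Amer. Math. Soc. 78 (1980).
\bibitem{DGLP} A. De Masi, A. Galves, E. L\"ocherbach, E. Presutti, Hydrodynamic limit for interacting neurons, J. Stat. Phys. 158 (2015).
\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.
\bibitem{DoZ} X. Dou, Z. Zhou, Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness, arXiv:2206.06972.
\bibitem{DV} A. Drogoul, R. Veltz, Exponential stability of the stationary distribution of a mean field of spiking neural network, J. Differential Equations 270 (2021).
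\bibitem{DO} A. Duarte, G. Ost, A model for neural activity in the absence of external stimuli, Markov Process. Related Fields 22 (2016).
\bibitem{FL} N. Fournier, E. L\"ocherbach, On a toy model of interacting neurons, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016).
\bibitem{FW} M. I. Freidlin, A. D. Wentzell, Random Perturbations of Dynamical Systems, Springer, 1984.
\bibitem{GL} A. Galves, E. L\"ocherbach, Infinite systems of interacting chains with memory of variable length: a stochastic model for biological neural nets, J. Stat. Phys. 151 (2013).
\bibitem{La} K. Laxa, Metastability in a stochastic system of spiking neurons with leakage, arXiv:2205.05191.
\bibitem{LM} E. L\"ocherbach, P. Monmarch\'e, Metastability for systems of interacting neurons, Ann. Inst. H. Poincar\'e Probab. Statist. 58 (2022), 343--378. Numbering refers to arXiv:2004.13353.
\bibitem{RT} P. Robert, J. Touboul, On the dynamics of random neuronal networks, J. Stat. Phys. 165 (2016).
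\bibitem{ST} L. Sadun, T. Taillefumier, Global solutions with infinitely many blowups in a mean-field neural network, arXiv:2205.08035.
\bibitem{Se} T. Sellke, On the asymptotic distribution of the size of a stochastic epidemic, J. Appl. Probab. 20 (1983).
\end{thebibliography}
\end{document}
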